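\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{introThm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Fiber products and dimension shifting]
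{Cohomology over Fiber Products by Dimension Shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=S\times_kT$ be the fiber product of two local rings, or of two
connected graded algebras, over their residue field $k$. Moore proved that
$\Ext_R(k,k)$ is the coproduct of $\Ext_S(k,k)$ and $\Ext_T(k,k)$, and that
$\Ext_R(M,k)$ is induced from $\Ext_S(M,k)$ when $M$ is an $S$-module. We
obtain both statements from one short induction on cohomological degree, which
involves only first syzygies. The proof needs no explicit resolution, no
multiplication table, and no dimension count.
\end{abstract}

\maketitle

\section*{Introduction}

Restriction of scalars along a surjection of rings usually changes the
cohomology of a module in ways that are hard to control. The projections of a
fiber product are an exception. Let $S$ and $T$ be commutative noetherian local
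rings with residue field $k$, or connected graded degree-wise finite algebras
over a field $k$, and set $R=S\times_kT$. We call a module \emph{finite} if it
is finitely generated, in the local case, and if it is graded, bounded below
and degree-wise finite, in the graded case.

The purpose of this note is to give a simple proof of the main theorem of Moore
\cite[Theorem 1]{Moo}. Coproducts of graded $k$-algebras are written $\sqcup$.

\begin{introThm}[Moore]\label{main}
Restriction of scalars induces an isomorphism of graded $k$-algebras
\[
\Ext_S(k,k)\sqcup\Ext_T(k,k)\longrightarrow\Ext_R(k,k)
\]
and, for each finite $S$-module $M$, an isomorphism of graded left
$\Ext_R(k,k)$-modules
\[
\Ext_R(k,k)\otimes_{\Ext_S(k,k)}\Ext_S(M,k)\longrightarrow\Ext_R(M,k).
\]
\end{introThm}

The resulting formula for Poincar\'e series is older than the theorem: it is
due to Kostrikin and Shafarevich \cite{KS} when $M=k$, and to Dress and
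Kr\"amer \cite{DK} for modules over local rings. The graded case of
Theorem~\ref{main} is due to Polishchuk and Positselski \cite[Chapter 3]{PP},
whose cobar construction requires the rings to be $k$-algebras. To include
local rings, Moore builds a minimal $R$-free resolution on a basis of
alternating words. He then lifts cocycles to chain maps to find part of the
multiplication table, which gives surjectivity, and compares Hilbert series to
get injectivity. Towers \cite[Section 5]{Tow} proves the first isomorphism for
certain augmented algebras, again from an explicit resolution.

Here we treat all $S$-modules and all $T$-modules at once. The first syzygy
over $R$ of such a module is the direct sum of an $S$-module and a $T$-module,
so one can argue by induction on cohomological degree. The induction hypothesis
shows that the map under study becomes bijective when it is preceded by a
certain surjection, and this forces it to be bijective. Thus injectivity needs
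no separate argument. Beyond its universal property, all we use about the
coproduct is that its two factors generate it.

The splitting of the first syzygy is known; see Nasseh and Takahashi
\cite[Lemma 3.2]{NT} and, for standard graded rings, Ananthnarayan, Javadekar
and Kumar \cite[Lemma 3.2]{AJK}. The idea of splitting syzygies over a fiber
product goes back to \cite{DK}. Dimension shifting is used in
\cite[Section 4]{Tow} for the dual problem, the cohomology of a coproduct. Our
contribution is the induction that extracts the multiplicative structure from
the splitting.

Section~\ref{secPrelim} recalls standard facts. In Section~\ref{secSyz} we
reprove the splitting, keeping track of extension classes, and
Section~\ref{secYoneda} contains the induction. It ends by showing that in the
local case $M$ need not be finitely generated.

\section{Graded algebras and extensions}\label{secPrelim}

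In this section $Q$ is a ring of one of the two kinds in the introduction, and
$\n$ is the kernel of $Q\to k$. Modules are left modules. Graded rings need not
be commutative or noetherian, and over them $\Hom$ and $\Ext^n$ denote the
graded functors, which are the direct sums of their components for the internal
grading. The unqualified word \emph{degree} refers to cohomological degree.

\begin{subsec}\label{yoneda}
Yoneda products are written as compositions; see \cite[Chapter III]{Mac}. An
exact sequence $0\to X'\to F\to X\to0$ has a class $\gamma\in\Ext^1_Q(X,X')$.
If it maps to a short exact sequence with class $\eta$, by $f'$ on $X'$ and by
$f$ on $X$, then $f'\gamma=\eta f$. Restriction of scalars preserves products
and classes of exact sequences.
\end{subsec}

\begin{subsec}\label{shift}
The sequence above is a \emph{minimal cover} if $F$ is free and
$X'\subseteq\n F$. In that case the map
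\[
\Ext^{n-1}_Q(X',k)\longrightarrow\Ext^n_Q(X,k),\qquad x\longmapsto x\gamma,
\]
is bijective for each $n\geq1$. Indeed, up to sign it is the connecting map of
the long exact sequence, in which $\Ext_Q^{\geq1}(F,k)=0$ and
$\Hom_Q(F,k)\to\Hom_Q(X',k)$ is zero.
\end{subsec}

\begin{subsec}\label{trivial}
Let $V$ be a finite $Q$-module with $\n V=0$, and set $V^*=\Hom_Q(V,k)$. The
product map
\[
\Ext_Q(k,k)\otimes_kV^*\longrightarrow\Ext_Q(V,k)
\]
is bijective. In the local case this holds because $V$ is a finite direct sum
of copies of $k$. In the graded case one has $V=\bigoplus_ik(-d_i)$, with only
finitely many $d_i$ below any given bound. In degree $n$ and internal degree
$j$ the map is the inclusion of the direct sum of the spaces
$\Ext^n_Q(k,k)_{j+d_i}$ into their product. Almost all of these spaces are
zero, as $\Ext^n_Q(k,k)$ vanishes in positive internal degrees.
\end{subsec}

\begin{subsec}\label{coprod}
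The coproduct $\calA=\calS\sqcup\calT$ of connected graded $k$-algebras is
generated by $\calS$ and $\calT$. Marking the part of positive degree by $+$,
one therefore has
\[
\calA^0=k\qquad\text{and}\qquad\calA^+=\calA\calS^++\calA\calT^+.
\]
\end{subsec}

\section{Syzygies over a fiber product}\label{secSyz}

Let $\p$ and $\q$ be the kernels of $S\to k$ and $T\to k$. The ring $R$
consists of the pairs in $S\times T$ whose entries agree in $k$; let
$\sigma\colon R\to S$ and $\tau\colon R\to T$ be the projections. Identifying
$\p$ with $\p\times0=\Ker\tau$ and $\q$ with $0\times\q=\Ker\sigma$, one has
$\p\q=0=\q\p$, and the kernel of $R\to k$ is $\m=\p\oplus\q$.

\begin{construction}\label{constr}
Let $M$ be a finite $S$-module, set $V=M/\p M$, and let $\mu\colon M\to V$ be
the quotient map. Lift a basis of $V$ to $M$, using homogeneous elements in the
graded case, and let $P$ be the free $R$-module on the lifts. By Nakayama's
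lemma $P\to M$ is surjective, and it induces $P/\m P\cong V$. Its kernel $K$
thus satisfies $\q P\subseteq K\subseteq\p P\oplus\q P$, whence
\[
K=M'\oplus V'\qquad\text{with}\qquad M'=K\cap\p P\quad\text{and}\quad V'=\q P.
\]
Reducing $P$ modulo $\q$ and modulo $\p$ gives a commutative diagram with exact
rows
\[
\xymatrix@R=1.6pc{
0\ar[r]&M'\ar[r]&P/\q P\ar[r]&M\ar[r]&0\\
0\ar[r]&M'\oplus V'\ar[r]\ar[u]^{\pr_1}\ar[d]_{\pr_2}
 &P\ar[r]\ar[u]\ar[d]&M\ar[r]\ar@{=}[u]\ar[d]^{\mu}&0\\
0\ar[r]&V'\ar[r]&P/\p P\ar[r]&V\ar[r]&0
}
\]
From top to bottom, the rows are minimal covers over $S$, $R$ and $T$. The
$S$-module $M'$ and the $T$-module $V'$ are finite, being submodules of finite
modules. Denote the classes of the rows by
\[
\alpha\in\Ext^1_S(M,M'),\qquad
\gamma\in\Ext^1_R(M,M'\oplus V'),\qquad
\beta\in\Ext^1_T(V,V').
\]
\end{construction}

We write $\sigma^*$ and $\tau^*$ for the maps on $\Ext$ given by restriction of
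scalars.

\begin{lemma}\label{split}
For each $n\geq1$ the following map is bijective:
\begin{align*}
\partial\colon\Ext_R^{n-1}(M',k)\oplus\Ext_R^{n-1}(V',k)
 &\longrightarrow\Ext^n_R(M,k),\\
(x,y)&\longmapsto x\,\sigma^*(\alpha)+y\,\tau^*(\beta)\mu.
\end{align*}
\end{lemma}

\begin{proof}
By \ref{yoneda}, the diagram gives $\sigma^*(\alpha)=\pr_1\gamma$ and
$\tau^*(\beta)\mu=\pr_2\gamma$. Hence $\partial(x,y)=(x\pr_1+y\pr_2)\gamma$,
and \ref{shift} applies to the middle row.
\end{proof}

\section{The Yoneda algebra and its modules}\label{secYoneda}

Set $\calR=\Ext_R(k,k)$, $\calS=\Ext_S(k,k)$, $\calT=\Ext_T(k,k)$ and
$\calA=\calS\sqcup\calT$. Let $\phi\colon\calA\to\calR$ be the homomorphism of
graded $k$-algebras that is $\sigma^*$ on $\calS$ and $\tau^*$ on $\calT$.
Theorem~\ref{main} consists of the next two statements.

\begin{theorem}\label{algebra}
The map $\phi$ is bijective.
\end{theorem}

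\begin{theorem}\label{module}
For each finite $S$-module $M$, the $\calR$-linear map
\[
\theta\colon\calR\otimes_\calS\Ext_S(M,k)\longrightarrow\Ext_R(M,k),
\qquad r\otimes x\longmapsto r\,\sigma^*(x),
\]
is bijective.
\end{theorem}

We prove them together, by putting $\calA$ in place of $\calR$ in the source of
$\theta$.

\begin{notation}
For an $S$-module $M$ set $H_S(M)=\calA\otimes_\calS\Ext_S(M,k)$, graded by
total degree, and define
\[
\psi^S_M\colon H_S(M)\longrightarrow\Ext_R(M,k),
\qquad a\otimes x\longmapsto\phi(a)\,\sigma^*(x).
\]
For a $T$-module $N$ define $H_T(N)$ and $\psi^T_N$ in the same way, using
$\calT$ and $\tau^*$.
\end{notation}

\begin{lemma}\label{key}
The maps $\psi^S_M$ and $\psi^T_N$ are bijective for all finite $S$-modules $M$
and all finite $T$-modules $N$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that all of these maps are bijective in degree $n$.
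By symmetry it suffices, at each step, to treat $\psi^S_M$. In degree $0$ this
map is the identification $\Hom_S(M,k)=\Hom_R(M,k)$.

Let $n\geq1$ and apply Construction~\ref{constr} to $M$. By \ref{trivial} one
has $H_T(V)=\calA\otimes_kV^*$, so we can define
\[
\lambda\colon H_T(V)\longrightarrow H_S(M)\qquad\text{by}\qquad
\lambda(a\otimes v)=a\otimes v\mu\quad\text{for $v\in V^*$}.
\]
It satisfies $\psi^S_M\lambda(w)=\psi^T_V(w)\mu$ for all $w$, since for
$w=a\otimes v$ both sides equal $\phi(a)v\mu$. Consider the square
\[
\xymatrix@C=3pc{
H_S(M')^{n-1}\oplus H_T(V')^{n-1}
 \ar[r]^-{\delta}\ar[d]_{\psi^S_{M'}\oplus\psi^T_{V'}}
 &H_S(M)^n\ar[d]^{\psi^S_M}\\
\Ext^{n-1}_R(M',k)\oplus\Ext^{n-1}_R(V',k)\ar[r]^-{\partial}&\Ext^n_R(M,k)
}
\]
where
$\delta(a\otimes x,\,b\otimes y)=a\otimes x\alpha+\lambda(b\otimes y\beta)$.
It commutes, because both paths take $(a\otimes x,\,b\otimes y)$ to
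\[
\phi(a)\,\sigma^*(x)\,\sigma^*(\alpha)+\phi(b)\,\tau^*(y)\,\tau^*(\beta)\mu.
\]

The map $\delta$ is surjective. Indeed, elements of $\calS^+$ can be moved
across the tensor sign, so by \ref{coprod} the space $H_S(M)^n$ is spanned by
homogeneous elements of two types:
\begin{itemize}
\item $a\otimes z$ with $z$ of positive degree. By \ref{shift} one has
$z=x\alpha$ for some $x$, so $a\otimes z=\delta(a\otimes x,0)$.
\item $at\otimes z$ with $t\in\calT^+$ and $z\in\Hom_S(M,k)$. Here $z=v\mu$ for
some $v\in V^*$, and by \ref{shift} one has $tv=y\beta$ for some $y$. Thus
$at\otimes z=\lambda(a\otimes tv)=\delta(0,a\otimes y)$.
\end{itemize}

The left-hand map in the square is bijective by induction, and $\partial$ is
bijective by Lemma~\ref{split}, so $\psi^S_M\delta$ is bijective. The
surjection $\delta$ is therefore injective as well, and hence $\psi^S_M$ is
bijective in degree $n$.
\end{proof}

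\begin{proof}[Proof of Theorems \ref{algebra} and \ref{module}]
One has $H_S(k)=\calA\otimes_\calS\calS=\calA$ and $\psi^S_k=\phi$, so $\phi$
is bijective by Lemma~\ref{key}. As
$\psi^S_M=\theta\circ(\phi\otimes\mathrm{id})$, the same lemma now shows that
$\theta$ is bijective.
\end{proof}

This completes the proof of Theorem~\ref{main}. Over local rings the standing
hypothesis of \cite[2.1]{Moo}, that $M$ is finitely generated, can be dropped.

\begin{corollary}
In the local case $\theta$ is bijective for an arbitrary $S$-module $M$.
\end{corollary}

\begin{proof}
Write $M$ as the directed union of its finitely generated submodules $M_i$. For
$Q=R$ or $S$ there are natural isomorphisms
$\Ext^j_Q(-,k)\cong\Hom_k(\Tor^Q_j(k,-),k)$, and $\Tor$ commutes with directed
unions, so $\Ext^j_Q(M,k)=\varprojlim\Ext^j_Q(M_i,k)$.

Choose homogeneous bases of $\calS^+$ and $\calT^+$. By the usual normal form
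in a coproduct, the right $\calS$-module $\calR\cong\calA$ is free on $1$ and
the alternating words in these bases that end in $\calT^+$. There are finitely
many such words in each degree. Hence each graded component of the source of
$\theta$ is, naturally in $M$, a finite direct sum of spaces $\Ext^j_S(M,k)$.
In each degree, then, $\theta$ is the inverse limit of the corresponding maps
for the $M_i$, and these are bijective by Theorem~\ref{module}.
\end{proof}

\end{document}
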